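\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Flips and connectedness of the toric Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Maclagan and Thomas says that a toric Hilbert scheme is
connected exactly when its flip graph is. We give a short proof over an
arbitrary field. A specialization of points on the scheme assigns a
valuation to each monomial. We add a growing multiple of a generic
weight and keep the cheapest monomial in each degree. The resulting
monomial ideal changes by one flip at a time, and travels from the
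initial ideal of the special point to that of the general point. No
information on the geometry of the irreducible components is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a matrix $A\in\mathbb Z^{d\times n}$ of rank $d$
whose kernel meets $\mathbb N^n$ only in the origin. Give the monomial
$x^u$ of $S=k[x_1,\dots,x_n]$ the degree $Au$, and write $\mathbb NA$
for the set of degrees that occur. A homogeneous ideal $I\subseteq S$
is \emph{$A$-graded} if $(S/I)_\beta$ is one-dimensional for every
$\beta\in\mathbb NA$.

The study of these ideals goes back to Arnold \cite{Arnold} and
Sturmfels \cite{Sturmfels}. They are parameterized by the \emph{toric
Hilbert scheme} $H_A$ of Peeva and Stillman \cite{PS}, a special case
of the multigraded Hilbert scheme of Haiman and Sturmfels \cite{HS}.
Maclagan and Thomas \cite{MT} organized the monomial $A$-graded ideals
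into the \emph{flip graph} of $A$, and showed that this graph decides
whether $H_A$ is connected. Santos \cite{Santos} later found matrices
for which it is not. We give a new proof of the theorem of Maclagan and
Thomas \cite[Theorem~3.1]{MT}, in the following form.

\vspace{.1in}

\noindent{\bf Theorem \ref{main}.}
The connected components of $H_A$ are in bijection with those of the
flip graph of $A$. In particular, $H_A$ is connected exactly when the
flip graph is.

\vspace{.1in}

The difficult direction is to produce flips from the connectedness of
$H_A$. The proof in \cite{MT} uses the equations of \cite{PSlocal} and
the theory of binomial ideals \cite{ES} to see that each reduced
irreducible component is a toric variety. It then compares two torus
actions in order to match the edges of the corresponding polytope with
flips. Altmann and Sturmfels \cite[Corollary~16]{AS} proved an
analogous theorem for all positively graded multigraded Hilbert schemes
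over $\mathbb R$ or $\mathbb C$. They join two monomial ideals by a
connected curve, degenerate it to a torus-invariant curve, and apply
Stein factorization to see that the limit is connected. Ki\c{s}isel and
\"Ozkan \cite[Theorem~2.1]{KO} treat torus actions with isolated fixed
points on proper schemes over an algebraically closed field, using
\'etale cohomology. These last two arguments apply to many schemes that
we do not consider. They concern the graph of one-dimensional torus
orbits, which for $H_A$ must still be identified with the flip graph.

Our proof writes down the required path of flips directly. In
Section~2 we show that two monomial $A$-graded ideals are adjacent
precisely when they disagree on a single Graver binomial. In Section~3
we attach to a specialization in $H_A$ a function
$\nu:\mathbb N^n\to\mathbb N\cup\{\infty\}$, and minimize
$\nu(u)+t\,w\cdot u$ in each degree as $t$ runs from $0$ to $\infty$.
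If the coordinates of $w$ are linearly independent over $\mathbb Q$,
then no two Graver binomials reverse at the same time, so every change
is a flip. Besides the defining property of $H_A$, the geometry we use
consists of Gr\"obner degeneration and the fact that specializations
are realized by discrete valuation rings. No result of \cite{MT} is
assumed.

The method combines two known ideas. Following a line of weights is the
Gr\"obner walk of Collart, Kalkbrener and Mall \cite{CKM}; for generic
lines, which cross one wall at a time, see \cite{FJLT}. Adding
valuations to weights is the idea behind the Gr\"obner complex of
tropical geometry \cite[Section~2.5]{MS}, \cite{CM}. Our path can be
viewed as a generic walk in that complex, although we need no theorem
about it.

\section{Flips and the Graver Basis}

In this section we recall the flip graph and give a criterion for
adjacency. The \emph{fiber} of $\beta\in\mathbb NA$ is the set
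$\{u\in\mathbb N^n: Au=\beta\}$. It is an antichain in the
coordinatewise order, so it is finite by Dickson's lemma. The monomials
outside a monomial ideal are its \emph{standard} monomials, and a
monomial ideal is $A$-graded when it has exactly one of them in each
degree $\beta\in\mathbb NA$.

\begin{definition}
The \emph{Graver basis} $Gr_A$ is the set of coordinatewise minimal
elements of
\[
\{(u,v)\in\mathbb N^n\times\mathbb N^n : u\neq v,\ Au=Av\}.
\]
We identify $(a,b)\in Gr_A$ with the \emph{Graver binomial} $x^a-x^b$.
\end{definition}

The set $Gr_A$ is finite, again by Dickson's lemma. If $(a,b)\in Gr_A$,
then $a$ and $b$ are nonzero, and by minimality their supports are
disjoint. It follows that
\begin{equation}\label{ray}
\text{a pair $(a,b)\in Gr_A$ is determined by the ray through $b-a$.}
\end{equation}
Indeed, two pairs giving the same ray are positive multiples of each
other, hence comparable, hence equal.

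The next definition is that of \cite[Section~2]{MT}.

\begin{definition}\label{flipdef}
For a monomial $A$-graded ideal $M$ and a pair $(a,b)\in Gr_A$ with
$x^b\notin M$, put
\[
M_{flip}=\langle x^b\rangle+
\langle x^c : (c,e)\in Gr_A,\ x^e\notin M,\ c\neq a\rangle .
\]
If $x^a$ is a minimal generator of $M$ and $M_{flip}$ is $A$-graded, we
call $M_{flip}$ the \emph{flip of $M$ over $(a,b)$}. The \emph{flip
graph} of $A$ is the graph on the monomial $A$-graded ideals in which
each ideal is joined to its flips.
\end{definition}

We record where two monomial ideals $M$ and $N$ disagree in the set
\[
D(M,N)=\{(a,b)\in Gr_A : x^a\notin N,\ x^b\notin M\}.
\]
The usual decomposition into Graver elements now reads as follows.

\begin{lemma}\label{peel}
Let $M$ and $N$ be monomial ideals, and suppose that $x^u\notin N$,
$x^v\notin M$ and $Au=Av$. Then $(u,v)$ is the sum of a pair $(g,g)$
with $g\in\mathbb N^n$ and finitely many elements of $D(M,N)$,
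repetitions allowed. In particular, if $M$ and $N$ are $A$-graded and
$D(M,N)=\emptyset$, then $M=N$.
\end{lemma}

\begin{proof}
If $u\neq v$, choose $(a,b)\in Gr_A$ with $(a,b)\leq(u,v)$. Divisors of
standard monomials are standard, so $(a,b)\in D(M,N)$, and we may apply
induction to $(u-a,v-b)$.
\end{proof}

\begin{lemma}\label{criterion}
Let $M$ and $N$ be monomial $A$-graded ideals. Then $N$ is the flip of
$M$ over $(a,b)$ if and only if $D(M,N)=\{(a,b)\}$.
\end{lemma}

\begin{proof}
Under either condition $x^b\notin M$, so $F=M_{flip}$ is defined. If
$(c,e)\in D(M,F)$, then $c=a$ by the definition of $F$, and so $e=b$
because $M$ is $A$-graded. Thus
\begin{equation}\label{DMF}
D(M,F)\subseteq\{(a,b)\}.
\end{equation}
If $N=F$, then $x^b\in N\setminus M$, so $D(M,N)$ is nonempty by
Lemma~\ref{peel}, and therefore equals $\{(a,b)\}$.

Conversely, suppose that $D(M,N)=\{(a,b)\}$. Then $x^a\in M$ and
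$x^b\in N$. A proper divisor $x^u$ of $x^a$ is standard for $N$. Let
$x^v$ be the standard monomial of $M$ of the same degree. The
decomposition of $(u,v)$ in Lemma~\ref{peel} cannot involve $(a,b)$, so
$u=v$. Hence $x^a$ is a minimal generator of $M$.

We have $F\subseteq N$, since a generator $x^c$ as in
Definition~\ref{flipdef} lying outside $N$ would give a second element
of $D(M,N)$. For the other inclusion let $x^u\notin F$, and let $x^v$
and $x^{u'}$ be the standard monomials of $M$ and $N$ of degree $Au$.
Then $x^{u'}\notin F$ as well, so by \eqref{DMF} and Lemma~\ref{peel}
there are $g,g'\in\mathbb N^n$ and $r,r'\in\mathbb N$ with
\[
u=g+ra,\qquad u'=g'+r'a,\qquad v=g+rb=g'+r'b.
\]
If $r\neq r'$, then $g\geq b$ or $g'\geq b$, which is impossible as
$x^b\in F$. So $u=u'$, and $x^u\notin N$.
\end{proof}

Initial ideals of $A$-graded ideals are easy to describe. If $I$ is
$A$-graded and $\prec$ is a term order, then in each degree
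\begin{equation}\label{least}
\begin{gathered}
\text{the standard monomial of $\init_\prec(I)$ is}\\
\text{the $\prec$-least monomial not in $I$.}
\end{gathered}
\end{equation}
To see this, let $x^v$ be that least monomial. Any other monomial $x^u$
of its degree either lies in $I$ or is the leading term of some
$x^u-\gamma x^v\in I$, and $\init_\prec(I)$ has the same Hilbert
function as $I$.

The ideal constructed in the next lemma is the \emph{wall ideal} of
\cite{HT} and \cite{MT}. We describe it through the grading by
$\mathbb Z^n/\mathbb Z(a-b)$, as in \cite{AS}.

\begin{lemma}\label{wall}
Two adjacent vertices $M$ and $N$ of the flip graph are initial ideals
of one $A$-graded ideal.
\end{lemma}

\begin{proof}
By Lemma~\ref{criterion} we may write $D(M,N)=\{(a,b)\}$. Partition the
monomials into \emph{strings}, according to their exponents modulo
$\mathbb Z(a-b)$. Since $a$ and $b$ are nonzero with disjoint supports,
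each string has the form
\[
x^{g+rb},\ x^{g+a+(r-1)b},\ \dots,\ x^{g+ra}\qquad
(g\in\mathbb N^n,\ r\geq 0),
\]
and $\langle x^a-x^b\rangle$ is spanned by the differences of monomials
on a common string. By Lemma~\ref{peel}, the standard monomials of $M$
and $N$ of a given degree lie on the same string, which we call
\emph{distinguished}. As $x^a\in M$ and $x^b\in N$, they are
respectively its first and last members.

The span $J$ of the monomials on the remaining strings is an ideal.
For suppose that $x_ix^u$ lies on a distinguished string. Then $x_i$
divides one of the two ends of that string. The quotient is standard
for $M$ or for $N$ and lies on the string of $x^u$, which is therefore
distinguished.

Put $W=J+\langle x^a-x^b\rangle$. Then $S/W$ has a basis indexed by the
distinguished strings, so $W$ is $A$-graded, and the monomials outside
$W$ are those on distinguished strings. Because $a$ and $b$ are nonzero
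with disjoint supports, there are lexicographic orders with
$x^b\prec x^a$ and with $x^a\prec x^b$. By \eqref{least}, the
corresponding initial ideals of $W$ are $M$ and $N$.
\end{proof}

\section{Connectedness of the Toric Hilbert Scheme}

In this section we pass from the flip graph to $H_A$. Write $R[x]$ for
$R[x_1,\dots,x_n]$. The scheme $H_A$ is the projective $k$-scheme whose
points with values in a $k$-algebra $R$ are, functorially in $R$, the
homogeneous ideals $I\subseteq R[x]$ such that $(R[x]/I)_\beta$ is
locally free of rank one for all $\beta\in\mathbb NA$; see \cite{PS}
and \cite[Theorem~1.1, Corollary~1.2 and Section~5]{HS}. Thus a point
$p\in H_A$, closed or not, gives an $A$-graded ideal $I_p$ over its
residue field, and the vertices of the flip graph are $k$-points of
$H_A$. Our goal is the following.

\begin{theorem}\label{main}
The inclusion of the vertices of the flip graph of $A$ into $H_A$
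induces a bijection between the connected components of the graph and
those of the scheme. In particular, $H_A$ is connected exactly when the
flip graph is.
\end{theorem}

We use two textbook facts.

\begin{enumerate}
\item[(D)] Let $K$ be a field, $I\subseteq K[x]$ a homogeneous ideal
and $\prec$ a term order. There is a homogeneous ideal of
$K[\lambda][x]$, where $\deg\lambda=0$, whose quotient is free over
$K[\lambda]$ and which specializes to $I$ at $\lambda=1$ and to
$\init_\prec(I)$ at $\lambda=0$
\cite[Proposition~15.16 and Theorem~15.17]{Eisenbud}.

\item[(V)] If a point $q$ of a Noetherian scheme $X$ lies in the
closure of a point $p$, then there are a discrete valuation ring $R$
and a morphism $\Spec R\to X$ taking the generic point to $p$ and the
closed point to $q$ \cite[Proposition~7.1.9]{EGA},
\cite[Tag~054F]{Stacks}.
\end{enumerate}

When $K\supseteq k$ and $I$ is $A$-graded, the family in (D) is a
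morphism $\mathbb A^1_K\to H_A$. So an $A$-graded ideal lies in the
same connected component of $H_A$ as each of its initial ideals.

Fix $w\in\mathbb R^n$ with positive coordinates that are linearly
independent over $\mathbb Q$. Comparing the weights $w\cdot u$ is a
term order. For $p\in H_A$, let $\init_w(p)$ be the vertex of the flip
graph that has the same monomials as $\init_w(I_p)$. The theorem will
follow quickly from the next lemma.

\begin{lemma}\label{walk}
If $q\in H_A$ lies in the closure of $p$, then the flip graph contains
a path from $\init_w(q)$ to $\init_w(p)$.
\end{lemma}

\begin{proof}
Take $\Spec R\to H_A$ as in (V), and let $I\subseteq R[x]$ be the
corresponding ideal. Each module $(R[x]/I)_\beta$ with
$\beta\in\mathbb NA$ is free on one generator $\varepsilon_\beta$.
Write the class of $x^u$ as $\xi_u\varepsilon_{Au}$ with $\xi_u\in R$,
and set $\nu(u)=\val(\xi_u)\in\mathbb N\cup\{\infty\}$. Passing to the
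fraction field and the residue field of $R$, we get
\begin{equation}\label{ends}
x^u\notin I_p\iff\nu(u)<\infty,
\qquad
x^u\notin I_q\iff\nu(u)=0 .
\end{equation}
For real $t>0$ define the \emph{cost}
\[
f_t(u)=\nu(u)+t\,w\cdot u ,
\]
and call $x^u$ \emph{$t$-optimal} if $u$ minimizes $f_t$ on its fiber.
By \eqref{ends} the minimum is finite.

\smallskip
\noindent\emph{Step 1: Divisors of $t$-optimal monomials are
$t$-optimal.}
Let $x^{u+c}$ be $t$-optimal, and write
$x^c\varepsilon_{Au}=\gamma\,\varepsilon_{A(u+c)}$ with $\gamma\in R$.
For every $v$ in the fiber of $u$ we have $\xi_{v+c}=\gamma\xi_v$, and
so
\[
f_t(v+c)=f_t(v)+\val(\gamma)+t\,w\cdot c .
\]
Taking $v=u$ shows that $\val(\gamma)$ is finite. Hence
$f_t(u+c)\leq f_t(v+c)$ implies $f_t(u)\leq f_t(v)$.

\smallskip
\noindent\emph{Step 2: Graver binomials reverse one at a time.}
Let $G$ be the set of $(a,b)\in Gr_A$ such that $\nu(a)$ and $\nu(b)$
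are finite and $w\cdot a<w\cdot b$. For such a pair, $f_t(a)-f_t(b)$ is
a decreasing affine function of $t$ with its zero at
\[
\tau(a,b)=\frac{\nu(a)-\nu(b)}{w\cdot(b-a)} .
\]
Call the finitely many positive values of $\tau$ on $G$
\emph{critical}. Each of them comes from only one pair. Indeed, suppose
that $\tau(a,b)=\tau(a',b')>0$. The numerators $m$ and $m'$ are
positive integers with $m'\,w\cdot(b-a)=m\,w\cdot(b'-a')$. By the
choice of $w$ we have $m'(b-a)=m(b'-a')$, and so $(a,b)=(a',b')$ by
\eqref{ray}.

\smallskip
\noindent\emph{Step 3: Each noncritical $t>0$ gives a vertex $M_t$.}
Suppose that $x^u\neq x^v$ are $t$-optimal of the same degree, and
choose $(a,b)\in Gr_A$ with $(a,b)\leq(u,v)$. By Step~1 both $x^a$ and
$x^b$ are $t$-optimal. Thus $f_t(a)=f_t(b)<\infty$, and $t$ is
critical. For noncritical $t$ there is therefore exactly one
$t$-optimal monomial in each degree. By Step~1 the other monomials span
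an ideal $M_t\subseteq S$, which is then $A$-graded.

\smallskip
\noindent\emph{Step 4: The ideals $M_t$ trace the required path.}
Let $0<s<t$ be noncritical, and let $(a,b)\in D(M_s,M_t)$. Then $x^b$
is $s$-optimal and $x^a$ is $t$-optimal, so $\nu(a)$ and $\nu(b)$ are
finite, and
\[
f_s(a)-f_s(b)>0>f_t(a)-f_t(b).
\]
Hence $(a,b)\in G$ and $s<\tau(a,b)<t$. By Step~2, the size of
$D(M_s,M_t)$ is at most the number of critical values between $s$ and
$t$. Lemmas~\ref{peel} and~\ref{criterion} now show that $M_t$ is
constant on each interval of noncritical values, and that across a
critical value it either stays the same or undergoes one flip.

Finally, fix a degree, and recall that its fiber is finite. For small
$t$ the optimal monomial is the one of least weight among those with
$\nu=0$. For large $t$ it is the one of least weight among those with
$\nu<\infty$. By \eqref{least} and \eqref{ends}, the ideal $M_t$ is
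$\init_w(q)$ on the first interval and $\init_w(p)$ on the last.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each connected component $\Gamma$ of the flip graph put
\[
H_\Gamma=\{p\in H_A : \init_w(p)\in\Gamma\}.
\]
These sets partition $H_A$, and $H_\Gamma$ contains the vertices of
$\Gamma$. We show that they are the connected components of $H_A$.

Lemma~\ref{walk}, with $p$ the generic point of an irreducible
component of $H_A$, shows that this component lies in a single
$H_\Gamma$. So $H_\Gamma$ and its complement are finite unions of
irreducible components, and $H_\Gamma$ is open and closed.

By Lemma~\ref{wall} and (D), all vertices of $\Gamma$ lie in one
connected component of $H_A$. By (D) again, every $p\in H_\Gamma$ lies
in that component too, since $\init_w(p)$ does. Being nonempty, open
and closed, $H_\Gamma$ is the whole of that component.
\end{proof}

\begin{example}
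We illustrate Lemma~\ref{walk} for $A=[1\;2\;3]$, with variables
$x,y,z$. Up to sign the Graver binomials are $y-x^2$, $z-x^3$, $z-xy$,
$y^2-xz$ and $y^3-z^2$. Let $R=k[[\pi]]$ and
$I=\langle y-\pi x^2,\ z-\pi^2x^3\rangle$, so that $\nu(u)=u_2+2u_3$.
Take $w$ close to $(1,0,0)$ with $3w_2<2w_3$. The first three binomials
give critical values close to $1/2$, $2/3$ and $1$, and the last two
give none. Nothing changes at the second critical value, because $xy$
is then cheaper than both $z$ and $x^3$. The path is
\[
\langle y,z\rangle\ \longrightarrow\ \langle x^2,z\rangle\
\longrightarrow\ \langle x^2,xy,xz,z^2\rangle ,
\]
with flips over $y-x^2$ and $z-xy$.
\end{example}

\begin{remark}
The path in Lemma~\ref{walk} uses each element of $G$ at most once, and
$G$ contains at most one of $(a,b)$ and $(b,a)$. Walking to the initial
ideal of the generic point, we see that two monomial ideals on the same
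irreducible component of $H_A$ are at most $|Gr_A|$ flips apart.
\end{remark}

\end{document}
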